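\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hS}{\widehat S}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title{Prism manifold surgeries that determine the knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballinger, Ni, Ochse and Vafaee proved that a knot in $S^3$ with a surgery to a prism manifold $P(p,q)$, $q<p<2q$, has the knot Floer homology of a Berge--Kang knot. We prove that it is isotopic to that knot whenever the slope is at least $8/3$ times the genus. This covers the infinite family $P(q+4,q)$. The main step applies to every knot: if an integral surgery in this range contains a Klein bottle, then the knot bounds a once-punctured Klein bottle.
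\end{abstract}

\maketitle

\section{Introduction}

Write $P(p,q)$ for the prism manifold whose Seifert invariants are
\[
(-1;(2,1),(2,1),(p,q)).
\]
By \cite[Theorem~1.2 and Section~9]{Prism3}, those with $q<p<2q$ that arise by $4q$--surgery on a knot in $S^3$ are given by
\begin{equation}\label{eq:pq}
q=4s+7+t(2s+3)^2,\qquad p=q+4+t(4s+5),\qquad s,t\ge0.
\end{equation}
The same theorem says that the knot has the knot Floer homology of a Berge--Kang knot with this surgery. Shang \cite[Table~1, family $5_1^+$]{Shang} gave an explicit primitive/Seifert-fibered knot with this surgery, namely the closure $K_{s,t}$ of the positive braid
\[
(b_1b_2\cdots b_{4s+5})^{(4s+6)t+4}\,b_1b_2b_3 ,
\]
where the $b_i$ are the Artin generators. Our aim is to determine the knot itself. The first result concerns arbitrary knots.

\begin{theorem}\label{thm:Klein}
Let $K\subset S^3$ be a knot, and let $q$ be a positive integer with $3q\ge 2g(K)$. If $S^3_{4q}(K)$ contains a Klein bottle, then $K$ bounds a once-punctured Klein bottle with boundary slope $4q$.
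\end{theorem}

We use it to replace the isomorphism of knot Floer homology in \cite[Theorem~1.2]{Prism3} by an isotopy of knots, for infinitely many pairs $(p,q)$.

\begin{theorem}\label{thm:Knot}
Suppose that $S^3_{4q}(K)\cong P(p,q)$, where $q<p<2q$, and let $s,t$ be as in \eqref{eq:pq}. If $p=q+4$ or $(p,q)=(25,16)$, then $K$ is isotopic to $K_{s,t}$. In particular, $16s+28$ is a characterizing slope for $K_{s,0}$ for every $s\ge0$.
\end{theorem}

\begin{rmk}
The pairs in Theorem~\ref{thm:Knot} are exactly the pairs \eqref{eq:pq} for which $3q\ge2g(K)$. One expects the conclusion for all pairs \eqref{eq:pq}. We do not prove this; Remark~\ref{rmk:limit} explains where our count stops.
\end{rmk}

\subsection{Knots with spherical surgeries}
The prism manifolds that arise from integral surgeries are listed in \cite{Prism1,Prism2,Prism3}. The knots involved are conjectured to be primitive/Seifert-fibered \cite[Conjecture~1.4]{Prism3}, and Theorem~\ref{thm:Knot} confirms this for the manifolds in its statement. For $0<q<p$, the knot was previously known to be determined when $p=2q\pm1$, where it is a torus knot \cite{NiZhang,Prism3}. For lens spaces, an analogous result is Baker's theorem \cite{Baker} that the dual knot is one-bridge when the slope is at least $4g-1$.

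The work closest to Theorem~\ref{thm:Klein} is that of Ichihara and Teragaito \cite{IT1,IT2}. They bound the slope of a Klein bottle surgery by $4g+4$, and by $4g$ for hyperbolic knots, and they study the extremal cases. See also \cite{DeYeso} for slope $8$ and genus two. Theorem~\ref{thm:Klein} applies to all slopes down to $8g/3$.

\subsection{Methodology}
For Theorem~\ref{thm:Klein}, we intersect a Seifert surface with a Klein bottle that meets the dual knot minimally. An Euler characteristic count produces many disks of a special kind in the Seifert surface, called clusters. We show that a short cluster yields a Klein bottle with fewer intersections.

Several ingredients are classical. The case $j=0$ of Lemma~\ref{lem:tube} is the usual argument with a Scharlemann cycle; see \cite{GordonLuecke}. The count is a version of the $x$--face argument of Hayashi and Motegi \cite{HM}. Graphs on Seifert surfaces are used to bound slopes in \cite{GT,IT1,MS}. Clusters, and pairs of two-cornered faces in them, come from Hoffman \cite{Hoffman}, and were adapted to one-sided surfaces by Lee, Oh and Teragaito \cite{LOT}. We add a way to compress along several faces at once that produces a Klein bottle and is unaffected by the other strands of the dual knot.

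For Theorem~\ref{thm:Knot}, we do surgery on the two-sided curve of the spanning Klein bottle. The new knot exterior has two L-space fillings, so a theorem of Rasmussen and Rasmussen \cite{RR} computes its Thurston norm. The norm is small enough to force a compressing disk in the exterior of the spanning surface, and this disk determines the knot.

\subsection{Notations}
We write $N(\cdot)$ for a regular neighborhood, $M$ for the exterior of $K$, and $K^*$ for the dual knot in $Y=S^3_{4q}(K)$. We abbreviate $g(K)$ to $g$. Homology has integer coefficients. The Alexander polynomial $\Delta_K(T)$ is normalized as a polynomial with positive constant term, and $\doteq$ denotes equality up to units.

\subsection{Organization}
Section~\ref{sec:graphs} develops the tools for intersection graphs, and Section~\ref{sec:Klein} proves Theorem~\ref{thm:Klein}. Section~\ref{sec:spanning} gives a criterion for two knots with a common prism manifold surgery to be isotopic. Section~\ref{sec:final} verifies the criterion and proves Theorem~\ref{thm:Knot}.

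\section{Input from intersection graphs}\label{sec:graphs}

Suppose that $Y$ contains a Klein bottle. The knot $K^*$ generates $H_1(Y)=\Z/4q\Z$. Hence a closed connected surface in $Y$ is non-orientable exactly when it meets $K^*$ an odd number of times, and every orientable one separates. There is no projective plane in $Y$, because $\Z/2\Z$ is not a direct summand of $H_1(Y)$.

Choose a Klein bottle $\hS$, transverse to $K^*$, that minimizes the odd number $k=|\hS\cap K^*|$. In Sections~\ref{sec:graphs} and~\ref{sec:Klein} we assume that $k\ge3$.

\subsection{Edges and faces}\label{sub:faces}
Write $N(K^*)=D^2\times\mathbb R/k\Z$, so that $\hS$ meets it in the \emph{vertices} $v_i=D^2\times\{i\}$, $i\in\Z/k\Z$. Points of $\partial v_i$ have \emph{label} $i$. We shift the labels cyclically when convenient.

The surface $S=\hS\cap M$ is incompressible. Indeed, compressing $\hS$ gives a surface of Euler characteristic $2$ with a non-orientable component. It consists of a Klein bottle and a sphere, and the sphere misses $K^*$ by the minimality of $k$.

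Let $F$ be a Seifert surface of genus $g$, transverse to $S$, whose boundary runs monotonically in the positive $\mathbb R/k\Z$ direction. Then $\partial F$ meets each $\partial v_i$ in $4q$ points. Since $S$ is incompressible and $M$ is irreducible, we may assume that no circle of $F\cap S$ bounds a disk in $F$.

The arcs of $F\cap S$ are the \emph{edges}. They cut $F$ into \emph{faces}, and the interior of a disk face misses $S$. They cut $\partial F$ into \emph{corners}. A corner has \emph{type} $x_i$ if it runs from label $i$ to label $i+1$. Its initial point is a \emph{departure} of its face, and its terminal point is an \emph{arrival}.

Each edge has two \emph{sides}, oriented as parts of the boundaries of the adjacent faces. We write $x_a\to x_b$ for a side that follows a corner of type $x_a$ and precedes one of type $x_b$. The edge then has labels $a+1$ and $b$, and its other side is $x_{b-1}\to x_{a+1}$. An edge is \emph{level} if its two labels agree, and their common value is then a \emph{level label}.

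Coorient the vertices by $K^*$. A face lies on the negative side of $\hS$ at an arrival and on the positive side at a departure. This gives the \emph{parity rule}: transport along an edge reverses the coorientation of the vertices. We use two consequences.
\begin{itemize}
\item A level edge forms a one-sided loop in $\hS$. A Klein bottle has at most two disjoint one-sided curves, so there are at most two level labels.
\item Coorient a two-sided region of $\hS$. The vertices in it, and the arcs of vertex boundaries on its frontier, then acquire signs. Every edge in the region or along its frontier joins opposite signs.
\end{itemize}

\subsection{Tubing and compressing}
By a \emph{disk} we mean a disk face, or a copy of one pushed slightly off $F$ by an isotopy preserving $S$. Such a push moves all the arrivals and departures on $\partial v_i$ in the same direction. A family of disks is \emph{separated at $v_i$} if $\partial v_i$ can be divided into two arcs, one containing all their arrivals on $\partial v_i$ and the other all their departures.

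\begin{lemma}\label{lem:tube}
Let $0\le j\le k-2$. Let $f_0,\dots,f_j$ be disjoint embedded disks whose corners have types among $x_0,\dots,x_j$, and suppose that they are separated at $v_1,\dots,v_j$.
\begin{itemize}
\item[(a)] The vectors in $\Z^{j+1}$ that count the corners of each type in $f_0,\dots,f_j$ are linearly dependent.
\item[(b)] If $j=1$, every oriented level side of one disk is homotopic to a level side of the other, as loops based at $v_1$ in $\hS$ punctured at the center of $v_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $1\le i\le j$, take a chord of $v_i$ separating the arrivals from the departures. Choose points $p_i^-$ and $p_i^+$ near its midpoint, on the side of the arrivals and of the departures respectively. Let $p_0^+$ and $p_{j+1}^-$ be the centers of $v_0$ and $v_{j+1}$. For $0\le i\le j$, let $y_i\subset D^2\times[i,i+1]$ be the straight arc from $p_i^+$ to $p_{i+1}^-$.

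Extend the disks into $N(K^*)$ by joining each corner of type $x_i$ to $y_i$ with a straight segment in every meridian disk. In $v_i$, the segments ending at $p_i^-$ and those ending at $p_i^+$ lie on opposite sides of the chord. Now tube $\hS$ along $y_0,\dots,y_j$. The result is a connected surface $\Sigma$ with $\chi(\Sigma)=-2(j+1)$. The $f_i$ become disjoint disks that meet $\Sigma$ exactly in their boundaries.

Isotope $K^*$ to run along the arcs $y_i$ and near the segments $p_i^-p_i^+$. It misses the disks. It meets $\Sigma$ once near each of $v_1,\dots,v_j$, and not at all near $v_0$ or $v_{j+1}$. Thus $|\Sigma\cap K^*|=k-2$.

Compress $\Sigma$ along all the disks. We obtain a surface $\Sigma'$ with $\chi(\Sigma')=0$ that meets $K^*$ in $k-2$ points. If it had no sphere component, all its components would have Euler characteristic zero. One of them would be a Klein bottle, contradicting minimality. So let $Q$ be a sphere component.

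Since $\Sigma$ is connected and $Q\ne\Sigma'$, some disk leaves exactly one scar on $Q$. If a disk leaves both scars on $Q$, the tube joining them lies on one side of $Q$, so restoring the tube preserves orientability. Therefore the curves $\partial f_i$ that leave exactly one scar on $Q$ together bound an orientable subsurface $R\subset\Sigma$. Passing to $H_1(\hS\cup N(K^*),\hS)\cong\Z^k$ proves (a).

Let $j=1$, and assume that there is a level side. The corner vectors are nonzero, so each disk leaves exactly one scar on $Q$, and $R$ is an annulus. Consider the four circles along which the tubes are attached. Each meets $\partial R$, and each $\partial f_i$ crosses it always in the same direction. So these circles meet $R$ in spanning arcs, which cut $R$ into rectangles. A level side runs from the circle around $p_1^-$ to the circle around $p_1^+$. The rectangle containing it lies in $\hS\setminus\{p_0^+\}$, and its opposite side is a level side of the other disk. This proves (b).
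\end{proof}

\subsection{Clusters}
Since $k\ge3$, we can fix a label $o$ that is not level. Take the indices of corner types in $\{o,o+1,\dots,o+k-1\}$. A side $x_a\to x_b$ is then level exactly when $b=a+1$. Call it an \emph{ascent} if $b\ge a+2$.

\begin{definition}
Cut $F$ along all its non-level edges. A \emph{cluster} is a resulting component that is homeomorphic to a disk and has no ascent in its boundary.
\end{definition}

\begin{lemma}\label{lem:count}
There are at least $4q+1-2g$ clusters.
\end{lemma}

\begin{proof}
Let $E$ be the number of non-level edges. Exactly $4q$ of them have a label $o$, and neither side of such an edge is an ascent. Each of the others has exactly one ascending side. Summing over the components $R$ of the cut surface,
\[
\sum_R\bigl(\chi(R)-\#\{\text{ascents of }R\}\bigr)=(1-2g+E)-(E-4q)=4q+1-2g.
\]
A term equals $1$ if $R$ is a cluster, and is at most $0$ otherwise.
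\end{proof}

The faces and level edges of a cluster are the nodes and edges of its \emph{dual tree}.

\begin{lemma}\label{lem:structure}
\begin{itemize}
\item[(a)] Every cluster contains a level edge. Either its level edges have one label $i$ and its corners have types $x_{i-1},x_i$, or they have two consecutive labels $i,i+1$ and its corners have types $x_{i-1},x_i,x_{i+1}$.
\item[(b)] Consider a set of clusters. Suppose that all their level edges have label $1$, or that $k\ge5$ and these edges have labels $1$ and $2$. Then no non-level edge has both of its sides in these clusters.
\end{itemize}
\end{lemma}

\begin{proof}
Along the boundary of a face in a cluster, the index of the corner type increases only at level sides, and then by one. So a face with corners of types $x_a$ and $x_b$, where $a<b$, has level sides with all the labels $a+1,\dots,b$.

A cluster without level edges would therefore be a single face with corners of one type. This contradicts Lemma~\ref{lem:tube}(a) with $j=0$. If two level labels occur in a cluster, they occur in a common face, since the dual tree is connected. All labels between them are then level, so they are consecutive. This proves (a).

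Suppose that an edge as in (b) exists. If it has a label $i$, then both $x_{i-1}$ and $x_i$ occur in the clusters. In the first case this forces $i=1$ at both ends, so the edge is level. In the second case its labels must be $1$ and $2$, and one of its sides is the ascent $x_0\to x_2$.
\end{proof}

Suppose that all level edges of a cluster have label $1$. Its non-level sides are of three kinds:
\[
\alpha\colon x_0\to x_0,\qquad \beta\colon x_1\to x_1,\qquad \delta\colon x_1\to x_0.
\]
They join $v_1$ to $v_0$, $v_2$ to $v_1$, and $v_2$ to $v_0$, respectively. On $\partial v_1$, the ends of $\alpha$--edges are arrivals and the ends of $\beta$--edges are departures. The ends of the level edges of the cluster divide $\partial v_1$ into \emph{gaps}.

\begin{lemma}\label{lem:separated}
Let $D$ be a cluster whose level edges all have label $1$. Then neither of the following can hold.
\begin{itemize}
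\item[(i)] $D$ has one level edge, all its $\alpha$--edges end in one gap, and all its $\beta$--edges end in the other.
\item[(ii)] There is a level label outside $\{0,1,2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that, in either case, the level edges $e_1,\dots,e_\ell$ of $D$ can be numbered and oriented as follows.
\begin{enumerate}
\item The edge $e_i$ runs from $u_i$ to $w_i$, and the points $u_1,\dots,u_\ell,w_1,\dots,w_\ell$ are in cyclic order on $\partial v_1$.
\item All $\alpha$--edges end in $(u_\ell,w_1)$, and all $\beta$--edges end in $(w_\ell,u_1)$.
\item No product $e_ie_{i'}$ is null-homotopic in $\hS$ punctured at the center of $v_0$.
\end{enumerate}
In case (i) this is clear, since $\pi_1(\hS)$ is torsion-free.

In case (ii), remove a neighborhood of the other level vertex and of one level edge at it. What remains is a M\"obius band containing $v_0,v_1,v_2$ and all the edges of $D$. The loops $e_i$ are cores of this band, so they are parallel. Together with $v_1$ they cut it into $\ell-1$ rectangles and an annulus. Each of these regions meets $\partial v_1$ in two antipodal gaps of opposite signs. The cluster has a $\delta$--edge, so $v_0$ and $v_2$ lie in one region and have opposite signs. The parity rule now gives (1) and (2). A product $e_ie_{i'}$ is either the square of a one-sided loop in $\pi_1(\hS)$, or the boundary of a disk containing $v_0$. This gives (3).

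Each $e_i$ is traversed forwards by one face of $D$ and backwards by another. For $0\le j\le\ell$, call a face \emph{$j$--good} if it traverses $e_i$ forwards only when $i>j$, and backwards only when $i\le j$. Direct each edge of the dual tree toward the face that traverses it in the permitted direction. A finite directed tree has a sink, so a $j$--good face exists for each $j$.

Let $j$ be least such that some $j$--good face $f'$ traverses an edge backwards. It exists, since $j=\ell$ qualifies, and $j\ge1$. Let $f$ be a $(j-1)$--good face. By the choice of $j$, it traverses all its level edges forwards.

On $\partial v_1$, the arrivals of $f'$ lie in $(u_j,w_j]$ and its departures lie in $(w_j,u_j]$. The arrivals of $f$ lie in $[u_j,w_j)$ and its departures lie in $[w_j,u_j)$. Both faces are embedded, by Lemma~\ref{lem:structure}(b). Push $f$ slightly in the direction of the cyclic order. The two disks are then disjoint and separated at $v_1$. By Lemma~\ref{lem:tube}(b), some $e_i^{-1}$ is homotopic to some $e_{i'}$ in the punctured surface. This contradicts (3).
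\end{proof}

\section{Proof of Theorem~\ref{thm:Klein}}\label{sec:Klein}

By Lemmas~\ref{lem:count}, \ref{lem:structure}(a) and~\ref{lem:separated}(ii), as soon as $4q\ge2g$ there is either exactly one level label or two consecutive ones. We may take the set of level labels to be $\{1\}$ or $\{1,2\}$.

In the second case, the complement in $\hS$ of $v_1$, $v_2$ and one level edge at each is an open annulus. We call it a \emph{complementary annulus}. The two arcs of $\partial v_1$ on its frontier have opposite signs. There is also a symmetry in this case: reverse the orientations of $K^*$ and $F$, and replace each label $i$ by $3-i$. This preserves ascents and clusters, and exchanges the two level labels.

\begin{lemma}\label{lem:short}
Suppose that the level labels are $1$ and $2$. Let $D$ be a cluster with a single level edge $e$, of label $1$. Let $n_\alpha$ and $n_\beta$ count its $\alpha$--edges and $\beta$--edges. Then $n_\beta\ge1$ and $n_\alpha+2n_\beta\ge4$.
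\end{lemma}

\begin{proof}
The vertex $v_0$ lies in a complementary annulus defined using $e$. By the parity rule, all $\alpha$--edges end in one gap. So Lemma~\ref{lem:separated}(i) excludes $n_\beta=0$, and also $(n_\alpha,n_\beta)=(0,1)$. It remains to exclude $n_\alpha=n_\beta=1$.

Identify $\partial v_0$, $\partial v_1$ and $\partial v_2$, as oriented meridians of $K^*$, so that the two ends of each corner correspond. Let $f$ be the face of $D$ containing the $\alpha$--edge, and let $f'$ be the other face. Say $f$ traverses $e$ from $u$ to $w$. Let $a,b\in\partial v_1$ be the ends of the $\alpha$--edge and the $\beta$--edge. The faces $f$ and $f'$ have one $\delta$--edge each, say $\delta$ and $\delta'$.

Follow the boundaries of the two faces. On $\partial v_0$, the edges $(\delta,\delta',\alpha)$ end at $(a,w,u)$. On $\partial v_2$, the edges $(\delta,\delta',\beta)$ end at $(b,u,w)$ if the $\beta$--edge belongs to $f$, and at $(w,b,u)$ otherwise. These last two triples have the same cyclic order.

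The edges $\delta$ and $\delta'$ form a two-sided loop through $v_0$ and $v_2$. It misses the one-sided loop $e$, so it separates $\hS$. The $\alpha$--edge and the $\beta$--edge leave it on the same side, namely the side containing $v_1$. With respect to an orientation of a neighborhood of the loop, the triples of edges at $v_0$ and $v_2$ therefore have opposite cyclic orders. These vertices have opposite signs, so $(a,w,u)$ and $(b,u,w)$ have the same cyclic order on the meridian. Thus $a$ and $b$ lie in different gaps, contradicting Lemma~\ref{lem:separated}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Klein}]
If $k=1$, then $S$ extends to the required spanning surface. Assume that $k\ge3$. By Lemma~\ref{lem:count}, there are at least $q+1$ clusters. Let $n_i(D)$ be the number of points with label $i$ in a cluster $D$.

\smallskip\noindent\emph{Case 1: the only level label is $1$.}
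By Lemma~\ref{lem:structure}(b), $\sum_D n_1(D)\le4q$. So some cluster has $n_1(D)\le3$. It has one level edge and at most one $\alpha$--edge or $\beta$--edge. This contradicts Lemma~\ref{lem:separated}(i).

\smallskip\noindent\emph{Case 2: the level labels are $1,2$, and $k=3$.}
There are $6q$ edges, and $4q$ of them have a label $0$. Each of the remaining $2q$ edges is level or has an ascending side, so it belongs to at most one cluster. By Lemma~\ref{lem:short} and the symmetry, every cluster contains at least two of these edges. Hence there are at most $q$ clusters, a contradiction.

\smallskip\noindent\emph{Case 3: the level labels are $1,2$, and $k\ge5$.}
By Lemma~\ref{lem:structure}(b), some cluster $D$ has $n_1(D)+n_2(D)\le7$. If all its $\ell$ level edges had label $1$, then Lemma~\ref{lem:short} would give
\[
n_1(D)+n_2(D)=(2\ell+n_\alpha+n_\beta)+(2\ell+n_\beta)\ge8.
\]
By the symmetry, both level labels therefore occur in $D$. So $D$ has at least three faces, each with a corner of type $x_1$.

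Let $m$ count the corners of $D$ of type $x_1$. Let $m_0$ and $m_2$ count its sides $x_0\to x_0$ and $x_2\to x_2$. Then $n_1(D)=m+m_0$ and $n_2(D)=m+m_2$. It follows that $m=3$ and $m_0+m_2\le1$, and by the symmetry we may assume $m_2=0$. Thus $D$ has exactly two level edges, $e$ with label $1$ and $e'$ with label $2$. The corners of its three faces read
\[
f_0=x_0^{a}x_1,\qquad f_1=x_0^{a'}x_1x_2,\qquad f_2=x_1x_2,
\]
where $a,a'\ge1$ and $a+a'\le3$.

Apart from the ends of $e$, the circle $\partial v_1$ carries one departure of $D$, on an edge from $v_3$. It also carries at most one arrival, on an edge to $v_0$. The side $x_2\to x_0$ of $f_1$ joins $v_3$ to $v_0$, so these vertices have opposite signs in the complementary annulus. The departure and the arrival therefore lie in different gaps. The two directions of pushing $f_0$ off $F$ place the two arrivals at the ends of $e$ next to one gap or the other. So one of these pushes makes $f_0,f_1,f_2$ separated at $v_1$.

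On $\partial v_2$ there is only one point of $D$ apart from the ends of $e'$. A suitable push of $f_2$ therefore makes the disks separated at $v_2$ as well. They are now disjoint and embedded. Their corner vectors $(a,1,0)$, $(a',1,1)$ and $(0,1,1)$ have determinant $-a'\ne0$. This contradicts Lemma~\ref{lem:tube}(a).
\end{proof}

\begin{rmk}\label{rmk:limit}
Every prism manifold surgery has $4q\ge2g$, so Lemma~\ref{lem:count} always supplies clusters when $k\ge3$. The stronger inequality $3q\ge2g$ guarantees a short one. In a longer cluster, arrivals and departures may share a gap, and Lemma~\ref{lem:tube} need not apply. The inequality is used again in Lemma~\ref{lem:norm}.
\end{rmk}

\section{The topology of spanning Klein bottles}\label{sec:spanning}

This section proves the following criterion.

\begin{prop}\label{prop:unique}
Let $q>1$. Suppose that $4q$--surgery on each of the knots $K$ and $K_0$ gives $P(p,q)$, and that both have Alexander polynomial $\Delta$. Assume that $\deg\Delta\le3q$, and that the series $\Delta(T)/(1-T)$ has no term of odd degree less than $q$. Then $K$ and $K_0$ are isotopic.
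\end{prop}

Recall that if a knot $J$ has a positive L-space surgery, then $\deg\Delta_J=2g(J)$, and every positive slope $r\ge2g(J)-1$ gives an L-space \cite{OSLens,OSRat}. Hence both knots have genus $g=\frac12\deg\Delta$, and Theorem~\ref{thm:Klein} applies. We fix notation for $K$, and use a subscript $0$ for the corresponding objects of $K_0$.

Let $S$ be a once-punctured Klein bottle spanning $K$ with slope $4q$. View $N(S)$ as a twisted $I$--bundle with $K\subset\partial N(S)$, and let $W$ be the closure of its complement in $S^3$. Then $Y=N(\hS)\cup V$, where $V$ is $W$ with a two-handle attached along $K$.

We need some standard facts about curves on $S$; see \cite{Sch}. Up to isotopy there is a unique two-sided nonseparating curve $c$. We orient it so that $[\partial S]=2[c]$. The one-sided curves form a single orbit $\{\gamma_i\}_{i\in\Z}$ under the Dehn twist along $c$, with $[\gamma_{i+1}]=[\gamma_i]+[c]$. Each meets $c$ once, and two distinct ones can be made disjoint exactly when they are consecutive.

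The torus $\partial N(\hS)$ compresses in the irreducible manifold $Y$, and it is incompressible in $N(\hS)$. Hence $V$ is a solid torus. A basis of $H_1(\partial V)$ is given by a lift of $c$ and a curve $h$ that doubly covers a one-sided curve. Since $|H_1(Y)|=4q$ and $|\pi_1(Y)|=4pq$, the meridian of $V$ is $\pm qh\pm pc$.

\subsection{Linking numbers}
Let $\Lambda$ be the kernel of the surjection $H_1(\partial W)\to H_1(W)$.

\begin{lemma}\label{lem:Phi}
There is an orientation-preserving bundle isomorphism $\Phi\colon N(S_0)\to N(S)$ with $\Phi(K_0)=K$, $\Phi(c_0)=c$ and $\Phi_*(\Lambda_0)=\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the Gordon--Litherland form of $S$ \cite{GL}. Thus $\mathcal G(y,y')$ is the linking number of $y'$ with the double push-off of $y$, and $|\det\mathcal G|=|\Delta(-1)|$. This determinant is $p$ by \cite[Section~6]{NiZhang}. From $[\partial S]=2[c]$ we get $\mathcal G(c,y)=\lk(K,y)$. Since the boundary slope is $4q$,
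\begin{equation}\label{eq:lk}
\mathcal G(c,c)=\lk(K,c)=2q.
\end{equation}

Let $\zeta=e^{\pi i/2q}$, and let $\rho$ be the character of $H_1(Y)$ taking the meridian of $K$ to $\zeta$. Then $\rho(c)=-1$. We compute the absolute value of the Reidemeister torsion of $(Y,\rho)$ in two ways, using multiplicativity under gluing along tori \cite{Turaev}. The decomposition $Y=M\cup N(K^*)$ gives $|\Delta(\zeta)|/|1-\zeta|^2$. The presentation $\langle c,\gamma\mid\gamma c\gamma^{-1}c\rangle$ shows that $N(\hS)$ contributes $|1-\rho(c)^{-1}|/|1-\rho(c)|=1$. So if $C$ is the core of $V$, then
\[
\frac{|\Delta(\zeta)|}{|1-\zeta|^2}=\frac1{|1-\rho(C)|}.
\]
Thus $\Delta$ determines $[C]\in\Z/4q\Z$ up to sign. For a one-sided curve $\gamma$ we have $2[\gamma]=[h]=\pm p[C]$ in $H_1(Y)$. Hence $\lk(K,\gamma)$ is determined modulo $2q$ up to sign.

After twisting along $c$ and reversing $\gamma$ if necessary, we may assume that $\kappa=\lk(K,\gamma)$ is the same integer for both knots. Now
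\[
2q\,\mathcal G(\gamma,\gamma)-\kappa^2=\pm p.
\]
The sign is the same for both knots, because $q\nmid p$. So the two forms agree in the bases $(c,\gamma)$. Since $S$ is a regular neighborhood of $c\cup\gamma$, there is a homeomorphism $S_0\to S$ matching these oriented curves. Extend it to an orientation-preserving bundle map $\Phi$.

By Alexander duality, a class $y\in H_1(\partial W)$ lies in $\Lambda$ exactly when it has linking number zero with all of $H_1(S)$. Let $\iota$ be the fiberwise reflection of $N(S)$, and write $2y=(y+\iota y)+(y-\iota y)$. The linking numbers of the first summand are given by $\mathcal G$. The second summand bounds in $N(S)$, so its linking numbers are intersection numbers in $N(S)$. Both are preserved by $\Phi$.
\end{proof}

\subsection{Surgery on the two-sided curve}
Let $J$ be the curve $c$, viewed as a knot in $S^3$. By \eqref{eq:lk}, its framing in $S$ is $q$. Put $\varepsilon=(-1)^{g-q}$, and let $M'$ be the result of $(q-\varepsilon)$--surgery on $J\subset M$.

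We can push $J$ along the fibers onto $\partial N(S)$. The surgery then amounts to regluing $N(S)$ to $W$ by a Dehn twist along a curve disjoint from $K$. So $M'$ contains a copy of $S$ whose exterior is again $W$.

Filling $M'$ along $\partial S$ gives a manifold $Y'=N(\hS)\cup V$, where the meridian of $V$ is now $\pm qh+p'c$. Here $p'\ne0$, since it is prime to $q>1$. Thus $Y'$ is a prism manifold or a lens space, with $|H_1(Y')|=4q$. The core of the filling meets $\hS$ once, so it does not lie in a ball. Hence $M'$ is irreducible. Also, $Y'$ contains no projective plane, so $S$ is incompressible in $M'$ as in Section~\ref{sub:faces}.

\begin{lemma}\label{lem:norm}
There is a unique class $\psi\in H^1(M')$ with $\psi(\partial S)=4q$. It takes the value $2$ on some element of $H_1(M')$, and its Thurston norm is less than $2q$.
\end{lemma}

\begin{proof}
We first show that $S^3_q(J)$ is a lens space. In this manifold, cutting $S$ along $J$ and capping off gives a disk bounded by $K$. So $(4q,q)$--surgery on $K\cup J$ contains a nonseparating sphere whose exterior is $S^3_q(J)$ with two balls removed. That exterior is also $V$ with two-handles attached along two parallel copies of $c$, which is a twice-punctured lens space.

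Let $X$ be the exterior of $K\cup J$. Write its homology multiplicatively, with meridians $\mu$ for $K$ and $\nu$ for $J$, and set $z=\mu^2\nu$. Then $[\partial S]=z^{2q}$. The pair of pants $S\cap X$ is dual to the class $\varphi$ with $\varphi(\mu)=1$ and $\varphi(z)=0$. Since $b_1(X)=2$, McMullen's inequality \cite{McM} bounds the $\varphi$--width of the Alexander polynomial $\Delta_X$ by the Thurston norm of $\varphi$, which is at most $1$. Hence $\Delta_X\doteq A(z)+\mu B(z)$ for some Laurent polynomials $A$ and $B$.

The Torres formula \cite{Torres} gives
\[
\Delta_X(T,1)\doteq\Delta(T)\frac{1-T^{2q}}{1-T}=:\sum_{i=0}^dG_iT^i,\qquad d=2g+2q-1.
\]
The polynomial on the right is palindromic, and $d$ is odd. By hypothesis,
\begin{equation}\label{eq:vanish}
G_i=0\quad\text{for odd }i<q\text{ and for even }i>d-q.
\end{equation}
The monomials $z^i$ and $\mu z^i$ remain distinct when we set $\nu=1$. So for some sign $\eta$,
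\begin{equation}\label{eq:DeltaX}
\Delta_X\doteq\sum_{i\text{ even}}G_iz^{i/2}+\sum_{i\text{ odd}}G_i\mu^{\eta}z^{(i-\eta)/2}.
\end{equation}

Now set $\mu=1$. Since $G_1=G_{d-1}=0$, the extreme terms do not cancel, and the resulting polynomial has span $(d-\eta)/2$. By the Torres formula this span is $2g(J)+2q-1$. Thus
\[
2g(J)=g-q+\tfrac12(1-\eta).
\]
It follows that $\eta=\varepsilon$, and that $2g(J)-1\le g-q\le q/2\le q-\varepsilon$. So $S^3_{q-\varepsilon}(J)$ is an L-space. Together with $Y'$, this gives two L-space fillings of the rational homology solid torus $M'$.

Define $\psi(\mu)=1-\varepsilon q$ and $\psi(\nu)=2\varepsilon q$. This class vanishes on the filling slope $\nu^{q-\varepsilon}\mu^{2q}$, so it descends to $M'$. It satisfies $\psi(z)=2$ and $\psi(\partial S)=4q$, and it is unique because $b_1(M')=1$. Its value on the core of the surgery torus is $\pm2q$. By the gluing formula \cite{Turaev}, the torsion of $M'$ specialized by $\psi$ is
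\[
\frac{\psi_*(\Delta_X)}{1-T^{2q}}.
\]
The $i$th term of \eqref{eq:DeltaX} has $\psi$--degree $i$ when $i$ is even, and $i-q$ when $i$ is odd. By \eqref{eq:vanish}, all nonzero terms have degree in $[0,d-q]$.

We now apply \cite[Proposition~1.3 and Corollary~2.3]{RR}. For a rational homology solid torus with incompressible boundary and two L-space fillings, they say that the Thurston norm is the degree of the specialized torsion, that is, the span of its numerator minus the span of its denominator. So the norm of $\psi$ is at most
\[
d-3q=2g-q-1<2q.
\]
If $\partial M'$ is compressible, the norm is zero.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:unique}}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Choose an incompressible norm-minimizing surface $F'\subset M'$ dual to $\psi$, with coherently oriented boundary and no closed components. Arrange it as in Section~\ref{sub:faces}. Then $F'\cap S$ has $2q$ edges, all level, and no circle that is inessential in either surface. By Lemma~\ref{lem:norm}, the Euler characteristics of the faces sum to $\chi(F')+2q>0$. So some face is a disk $f$. We view it as a properly embedded disk in $W$. Its boundary crosses $K$ a positive number of times, always in the same direction.

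\smallskip\noindent\emph{Step 1: $W$ is a handlebody.}
The curve $\partial f$ is nonseparating, so cutting $W$ along $f$ gives a manifold $U$ with torus boundary. The solid torus $V$ is obtained from $U$ by adding a one-handle, and a two-handle that runs over it an algebraically nonzero number of times. Hence $H_1(V,U)$ is finite, and $U$ does not lie in a ball in $V$. A torus in a solid torus either bounds a solid torus or lies in a ball. Thus $U$ is a solid torus, and $W$ is a handlebody of genus two.

\smallskip\noindent\emph{Step 2: the edges in $S$ are determined by $\psi$.}
The reduction of $\psi$ modulo $2q$ factors through $H_1(Y')$, which is generated by $c$ and any one $\gamma_i$. This reduction is nonzero by Lemma~\ref{lem:norm}, while $\psi(c)=2q$. Therefore $\psi(\gamma_i)\ne0$ for every $i$.

If all the edges were parallel, some $\gamma_i$ could be made disjoint from $F'$. So they are not all parallel. Since they are one-sided, each boundary component of a complementary region has an even number of sides. It follows that there are exactly two parallel classes, and that they cut $S$ into disks. In particular, $F'\cap S$ has no circles.

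The two classes are dual to a pair of disjoint one-sided curves $\gamma_i,\gamma_{i+1}$. Their sizes are $|\psi(\gamma_i)|$ and $|\psi(\gamma_{i+1})|$. These add up to $2q=\psi(\gamma_{i+1})-\psi(\gamma_i)$. So $i$ is the unique index with $\psi(\gamma_i)<0<\psi(\gamma_{i+1})$. Thus $\psi|_S$ determines the cooriented edges up to isotopy.

\smallskip\noindent\emph{Step 3: comparison of the two knots.}
Carry out the same construction for $K_0$, using twisting curves that correspond under the map $\Phi$ of Lemma~\ref{lem:Phi}. The sign $\varepsilon$ is the same for both knots. Since $\Phi_*(\Lambda_0)=\Lambda$, the Mayer--Vietoris sequence shows that $\Phi$ induces an isomorphism $H_1(M'_0)\to H_1(M')$. It identifies $\psi_0$ with $\psi$. By Step~2, we may assume that $\Phi$ matches the two systems of edges.

Let $\Gamma\subset\partial W$ be the oriented boundary of $F'\cap W$. The multicurves $\Gamma$ and $\Phi(\Gamma_0)$ agree outside an annular neighborhood of $K$. Inside it, each consists of $4q$ coherently oriented spanning arcs. So they differ by shifting the ends of these arcs by some number $j\in\Z$ of places, and their homology classes differ by $j[K]$. Both are null-homologous in $W$. The class $[K]$ has infinite order in $H_1(W)$, because $\psi(\partial S)\ne0$. Hence $j=0$, and we may assume that $\Phi(\Gamma_0)=\Gamma$.

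The curve $\Phi(\partial f_0)$ is now equal to $\partial f$ or disjoint from it, and it is null-homologous in $W$. In the disjoint case it lies on $\partial U$. It is null-homologous in the solid torus $U$, since $H_1(U)\to H_1(W)$ is injective. In both cases it bounds a disk in $W$, and this disk is nonseparating.

So $\Phi$ extends over a neighborhood of $f_0$. What remains of each of $W_0$ and $W$ is a solid torus. Their meridians correspond, again because $\Phi_*(\Lambda_0)=\Lambda$. Therefore $\Phi$ extends to an orientation-preserving homeomorphism of $S^3$ taking $K_0$ to $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Knot}}\label{sec:final}

Let $S^3_{4q}(K)\cong P(p,q)$ with $q<p<2q$. By \cite[Lemma~8.4 and Section~9]{Prism3}, the changemaker vector of $K$ is, after reordering,
\[
\sigma=(1,1,1,2;\,2^{[s]},(2s+3)^{[t]}),
\]
where $s,t$ satisfy \eqref{eq:pq} and brackets denote repeated entries. Call an integer vector $\chi$ \emph{admissible} if its first four entries have the same parity and its other entries are odd. Its \emph{cost} is $\lceil\frac18\sum_i(\chi_i^2-1)\rceil$. By \cite[Proposition~6.8]{Prism3}, for $0\le i\le2q$ the torsion coefficient $t_i(K)$ is the least cost of an admissible vector with $\langle\chi,\sigma\rangle=2q-i$.

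In particular, $\sigma$ determines $\Delta_K$. Taking the largest pairing at cost zero gives $g=2q-\sum_i\sigma_i$. The inequality $2g\le3q$ therefore reads
\[
t(2s+1)(2s+3)\le3.
\]
It holds exactly when $t=0$ or $(s,t)=(0,1)$. By \eqref{eq:pq}, these are exactly the cases $p=q+4$ and $(p,q)=(25,16)$. In these cases $(p,q)$ determines $(s,t)$.

\begin{lemma}\label{lem:odd}
If $t=0$ or $(s,t)=(0,1)$, then $\Delta_K(T)/(1-T)$ has no term of odd degree less than $q$.
\end{lemma}

\begin{proof}
Call $\langle\chi,\sigma\rangle-\sum_i\sigma_i$ the \emph{height} of $\chi$. For $0\le j\le g$, let $\tau(j)=t_{g-j}(K)$, the least cost at height $j$. For $j<g$, the coefficient of $T^j$ in $\Delta_K(T)/(1-T)$ is $\tau(j+1)-\tau(j)$. It is nonnegative because $K$ has an L-space surgery \cite{OSLens}. So it suffices to show that $\tau(j+1)\le\tau(j)$ for odd $j<q$.

An odd entry $\chi_i=1+2u$ contributes $u(u+1)/2$ to the cost and $2u\sigma_i$ to the height. If the first four entries form an even vector $2v$, they contribute $\lfloor\langle v,v\rangle/2\rfloor$ to the cost. Their contribution to the height is
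\[
2(v_1+v_2+v_3+2v_4)-5\le2\langle v,v\rangle-3.
\]

Suppose that $t=0$. Then all $\sigma_i\le2$, so the height is at most four times the cost. Hence $\tau(j)\ge\lceil j/4\rceil$. For even $j\le4s+6=q-1$, equality holds. To see this, start with $\chi=(1,\dots,1)$ and change $\lfloor j/4\rfloor$ entries with $\sigma_i=2$ to $3$. If $j\equiv2\pmod4$, also change one entry with $\sigma_i=1$ to $3$. For odd $j<q$ we obtain
\[
\tau(j+1)=\lceil(j+1)/4\rceil=\lceil j/4\rceil\le\tau(j).
\]

Suppose that $\sigma=(1,1,1,2;3)$, so $q=16$. Among vectors with all entries odd, the greatest heights at costs at most $0,1,2,3$ are $0,6,10,12$. Among the other admissible vectors they are $-1,5,9,11$. The vector $(1,1,1,3;5)$ has height $16$ and cost $4$. Since $\tau$ is nondecreasing, the only $j<16$ with $\tau(j+1)>\tau(j)$ are $0,6,10,12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Knot}]
By \cite[Theorem~1.1]{Shang}, $4q$--surgery on $K_{s,t}$ gives $P(p,q)$. The knots $K$ and $K_{s,t}$ have the same changemaker vector. So they have the same Alexander polynomial, and its degree is $2g\le3q$. Lemma~\ref{lem:odd} supplies the remaining hypothesis of Proposition~\ref{prop:unique}. Hence $K$ is isotopic to $K_{s,t}$.
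\end{proof}

\end{document}
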